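\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ZS}{Zappa-Sz\'ep}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Presentations for Zappa-Sz\'ep products]{Presentations of $C^*$-algebras of Zappa-Sz\'ep products of left-cancellative semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brownlowe, Ramagge, Robertson and Whittaker described the $C^*$-algebra of a \ZS{} product $U\bowtie A$ by generators and relations, assuming that $U$ is right LCM, that the principal right ideals of $A$ form a chain, and that $A$ acts by bijections. We give a presentation for every finitely aligned \ZS{} product. For finitely aligned $U$ and any left-cancellative $A$ acting with finite fibres, we determine exactly when the natural extension of their relations is a presentation. We show that it is one for all groups $A$ if and only if $U$ is finitely aligned, and that in general there is no presentation of bounded length, even when both factors are free. We also describe the boundary quotient.
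\end{abstract}

\maketitle

\section{Introduction}

A semigroup $C^*$-algebra is easiest to use when it comes with a short list of generators and relations. If the semigroup is assembled from two simpler pieces, one would like the list to be assembled from those pieces too. In this paper we find out how far this can be done for \ZS{} products.

Nica \cite{Nica} introduced covariant representations for quasi-lattice ordered groups. Li \cite{Li} attached a full $C^*$-algebra $C^*(P)$ to every left-cancellative semigroup, and for right LCM semigroups this algebra is again universal for covariant representations. Spielberg \cite{Sp} extended covariance to finitely aligned semigroups and categories, and Laca and Sehnem \cite{LS} constructed a universal Toeplitz algebra for submonoids of groups. We work with an algebra $\TT(P)$ which is Li's algebra when $P$ is right LCM, Spielberg's when $P$ is finitely aligned, and that of Laca and Sehnem when $P$ embeds in a group.

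In a \ZS{} product $P=U\bowtie A$ each element is uniquely of the form $ua$, and the factors are exchanged by a rule $au=(a\cdot u)\,a|_u$. Brownlowe, Ramagge, Robertson and Whittaker \cite[Theorem~4.3]{BRRW} proved that $C^*(P)$ is universal for a covariant representation $t$ of $U$ and an isometric representation $s$ of $A$ subject to two relations, (K1) and (K2), which move $s_a$ and $s_a^*$ past $t_u$. They assume that $U$ is right LCM, that the principal right ideals of $A$ form a chain, and that each map $u\mapsto a\cdot u$ is bijective.

Later extensions have mostly taken $A$ to be a group or a groupoid. B\'edos, Kaliszewski, Quigg and Spielberg \cite{BKQS} allow $U$ to be any finitely aligned category when $A$ is a group; see also \cite{LY,OP}. Mundey and Sims \cite{MS} treat groupoids acting on $k$-graphs, and show that the inclusion of the second factor of a general product need not induce a homomorphism of Toeplitz algebras. Certain semidirect products lie outside these results. Brownlowe, Larsen and Stammeier \cite[Theorem~4.4]{BLS} give a presentation for right LCM semigroups acting on groups, using a relation for $s_a^*t_us_b$, and Fletcher \cite{Fl} studies semidirect products of quasi-lattice ordered groups.

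We prove two presentation theorems. The first, Theorem~\ref{thm:general}, is elementary. It says that a three-letter relation of the kind used in \cite{BLS} characterises covariance for every left-cancellative \ZS{} product. This gives a presentation of $\TT(P)$ whenever $P$ is finitely aligned, and so of Li's algebra whenever $P$ is right LCM. The second, Theorem~\ref{thm:main}, is our main result. It allows $U$ to be finitely aligned and $A$ to be any left-cancellative semigroup acting with finite fibres. It shows that the relations of the two factors, together with (K1) and the natural form of (K2), present $\TT(P)$ as soon as they hold in the regular representation.

One would like a statement of this kind for all left-cancellative products. We show that it is false. By Theorem~\ref{thm:converse}, the presentation holds for all groups $A$ if and only if $U$ is finitely aligned. If $U$ is cancellative and not finitely aligned, then for a suitable group $A$ no family of relations with boundedly many alternations between $t$ and $s$ is enough. The same failure occurs, for Li's algebra as well as for $\TT(P)$, in a product of two free semigroups. We do not classify the individual products that have some presentation of bounded length.

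Section~\ref{sec:background} fixes the algebras, and Section~\ref{sec:ZS} deals with right ideals in \ZS{} products. The presentation theorems are in Section~\ref{sec:presentation} and the negative results are in Section~\ref{sec:limits}. In Section~\ref{sec:boundary} we extend the description of the boundary quotient in \cite[Theorem~5.2]{BRRW}, and Section~\ref{sec:examples} contains examples.

\section{Background}\label{sec:background}

\subsection{Semigroups}
Our semigroups have an identity $1$, which subsemigroups and representations are required to respect. Let $P$ be left cancellative. For $X\subseteq P$ we write $p^{-1}X=\{y\in P:py\in X\}$. A right ideal is \emph{finitely generated} if it is $FP$ for a finite, possibly empty, set $F$. The semigroup $P$ is \emph{finitely aligned} if every $pP\cap qP$ is finitely generated, and \emph{right LCM} if every $pP\cap qP$ is empty or principal.

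\subsection{Semigroup $C^*$-algebras}
Let $\lambda=\lambda^P$ be the left regular representation on $\ell^2(P)$, and let $\TT_0(P)$ be the $*$-algebra generated by the isometries $\lambda_p$.

\begin{definition}
We denote by $\TT(P)$ the enveloping $C^*$-algebra of $\TT_0(P)$. An isometric representation $v$ of $P$ is a \emph{Toeplitz representation} if it satisfies every $*$-polynomial identity satisfied by $\lambda$. Thus $\TT(P)$ is universal for Toeplitz representations.

For an isometric representation $v$ on a Hilbert space, put $e_p=v_pv_p^*$, and put $E(X)=\bigvee_{x\in X}e_x$ for $X\subseteq P$. We call $v$ \emph{covariant} if $e_pe_q=E(pP\cap qP)$ for all $p,q\in P$.
\end{definition}

We always have $E(X)=E(XP)$ and $v_pE(X)v_p^*=E(pX)$, and $\lambda$ is covariant. Infinite joins are taken in the strong topology, as in Fowler's treatment of covariance \cite{Fow}.

\begin{lemma}\label{lem:cov}
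Every covariant representation is a Toeplitz representation. If $P$ is finitely aligned, the converse holds.
\end{lemma}

\begin{proof}
Let $v$ be covariant. The $e_p$ commute, so $E(X)E(Y)=E(X\cap Y)$ for right ideals $X,Y$, and hence $v_p^*E(X)v_p=E(p^{-1}X)$. A monomial $m$ in the generators and their adjoints acts on $P$, through $\lambda$, as a partial injection $x\mapsto m(x)$ which commutes with right multiplication. Its domain $D_m$ is a right ideal. Induction on the length of $m$ gives $m(v)^*m(v)=E(D_m)$, and $m(v)v_x=v_{m(x)}$ for $x\in D_m$.

Suppose that $\sum_i c_im_i(\lambda)=0$. Let $D_{ij}$ be the right ideal on which $m_i$ and $m_j$ are defined and agree. Then $m_i(v)E(D_{ij})=m_j(v)E(D_{ij})$. As $\Sigma$ runs over sets of pairs $(i,j)$, the projections
\[
q_\Sigma=\prod_{(i,j)\in\Sigma}E(D_{ij})\prod_{(i,j)\notin\Sigma}(1-E(D_{ij}))
\]
sum to $1$. If $q_\Sigma\ne0$, then $\bigcap_\Sigma D_{ij}$ is not contained in the union of the remaining $D_{ij}$, so there is $x\in P$ with $\Sigma=\{(i,j):x\in D_{ij}\}$. Now $m_i(v)q_\Sigma$ is zero when $m_i(x)$ is undefined, and otherwise depends only on $m_i(x)$. Since $\sum_ic_im_i(\lambda)\delta_x=0$, we get $\sum_ic_im_i(v)q_\Sigma=0$. So $v$ is a Toeplitz representation.

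Conversely, a Toeplitz representation has commuting range projections. If $pP\cap qP=FP$ with $F$ finite, it also satisfies $e_pe_q=1-\prod_{r\in F}(1-e_r)$.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:cov}, for finitely aligned $P$ the algebra $\TT(P)$ is Spielberg's Toeplitz algebra \cite{Sp,BKQS}. For right LCM $P$ it is Li's $C^*(P)$, by \cite[Theorem~4.3]{BRRW} with $A$ trivial. In general Li's relations hold in $\TT_0(P)$, so $\TT(P)$ is a quotient of $C^*(P)$. If $P$ embeds in a group, an identity satisfied by $\lambda$ splits into homogeneous identities $f=0$. Each $f^*f$ lies in the diagonal of the algebra $\TT_u(P)$ of \cite{LS}, on which $\lambda$ is faithful. Hence $\TT(P)=\TT_u(P)$; we will not use this.
\end{remark}

\section{Zappa-Sz\'ep products}\label{sec:ZS}

We write $P=U\bowtie A$ if $U$ and $A$ are subsemigroups of $P$ and $(u,a)\mapsto ua$ is a bijection of $U\times A$ onto $P$. The \emph{action} $a\cdot u\in U$ and the \emph{restriction} $a|_u\in A$ are defined by $au=(a\cdot u)\,a|_u$. They satisfy
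\[
a\cdot(uw)=(a\cdot u)(a|_u\cdot w),\quad a|_{uw}=(a|_u)|_w,\quad (ab)\cdot u=a\cdot(b\cdot u),\quad (ab)|_u=a|_{b\cdot u}\,b|_u.
\]
Conversely, maps satisfying these rules and the obvious ones for $1$ define a product \cite{Brin}. It is left cancellative if $U$ and $A$ are and each $a$ acts injectively. For example, a right action $\phi$ of $U$ on $A$ by endomorphisms gives a product $U\ltimes_\phi A$ with $a\cdot u=u$ and $a|_u=\phi_u(a)$.

From now on $P=U\bowtie A$ is left cancellative. Since $uP=uUA$, we have
\begin{equation}\label{eq:U}
uP\cap wP=(uU\cap wU)P\qquad\text{for }u,w\in U.
\end{equation}
The sets $Z(a,u)=\{z\in U:a\cdot z=u\}$ are the \emph{fibres} of the action. We consider two conditions.
\begin{enumerate}
\item[(W)] For all $a\in A$ and $u\in U$, the set $\{y\in U:a\cdot y\in uU\}$ is the disjoint union of the sets $zU$ with $z\in Z(a,u)$.
\item[(C)] For all $a,b\in A$ we have $aP\cap bP=(aA\cap bA)P$.
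\end{enumerate}
Condition (C) is the functoriality condition of \cite[Theorem~3.3]{BLS} for the inclusion of $A$ in $P$. It is closely related to the concordance of \cite{MS}.

\begin{lemma}\label{lem:WC}
\begin{enumerate}
\item[(a)] Condition \textup{(W)} holds if each $a$ acts bijectively, or if $U$ is free and the action preserves length.
\item[(b)] If \textup{(W)} holds, then $Z(a,1)=\{1\}$ and
\begin{equation}\label{eq:mixed}
aP\cap uP=\bigsqcup_{z\in Z(a,u)}azP=\bigsqcup_{z\in Z(a,u)}u\,a|_zP.
\end{equation}
\item[(c)] Suppose that each $a$ acts bijectively, and put $\phi_u(a)=a|_z$ where $a\cdot z=u$. Then \textup{(C)} holds if and only if
\begin{equation}\label{eq:phi}
\phi_u(a)A\cap\phi_u(b)A=\phi_u(aA\cap bA)A\qquad\text{for all }a,b\in A\text{ and }u\in U.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In the first case $Z(a,u)$ is a singleton $\{z\}$, and $a\cdot(zU)=u(a|_z\cdot U)=uU$. In the second case $a\cdot y\in uU$ exactly when $y$ has a prefix in $Z(a,u)$, and the words in $Z(a,u)$ have equal length.

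(b) We have $1\in Z(a,1)$, so disjointness gives $Z(a,1)=\{1\}$. For $y\in U$ and $c\in A$ we have $ayc\in uP$ if and only if $a\cdot y\in uU$, and this gives \eqref{eq:mixed}.

(c) We have $aP\cap uA=u\phi_u(a)A$. Intersect both sides of (C) with $uA$.
\end{proof}

The conditions of \cite[Lemma~3.3]{BRRW} are sufficient for $P$ to be right LCM, but are known not to be necessary \cite{ABLS}. The next criterion is exact.

\begin{lemma}\label{lem:align}
The semigroup $P$ is finitely aligned if and only if $U$ is finitely aligned and $aP\cap ubP$ is finitely generated for all $a,b\in A$ and $u\in U$. If \textup{(W)} holds and the fibres are finite, it suffices to take $u=1$. The same statements hold for the right LCM property, with ``finitely generated'' read as ``empty or principal'' and ``finite'' as ``of size at most one''.
\end{lemma}

\begin{proof}
If $Y$ is a right ideal of $U$ and $YP$ is generated by elements $w_ia_i$, then $Y$ is generated by the $w_i$. With \eqref{eq:U} this proves necessity. For sufficiency, $uaP\cap upP=u(aP\cap pP)$ shows that the intersection of $uaP$ with a finitely generated right ideal inside $uP$ is finitely generated. Apply this twice to
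\[
uaP\cap wbP=\big(uaP\cap(uP\cap wP)\big)\cap wbP.
\]
Under (W), equation \eqref{eq:mixed} gives $aP\cap ubP=\bigsqcup_{z\in Z(a,u)}u(a|_zP\cap bP)$, which proves the second statement. The right LCM case is identical.
\end{proof}

\section{The $C^*$-algebra $\TT(U\bowtie A)$}\label{sec:presentation}

The formula $v_{ua}=t_us_a$ matches isometric representations $v$ of $P$ with pairs of isometric representations $t$ of $U$ and $s$ of $A$ satisfying (K1) below. The pair corresponding to $\lambda^P$ is the \emph{regular pair}. For $a,b\in A$ and $u\in U$ we consider the relations
\begin{enumerate}
\item[(K1)] $s_at_u=t_{a\cdot u}s_{a|_u}$;
\item[(K2)] $s_a^*t_u=\sum_{z\in Z(a,u)}t_zs_{a|_z}^*$; and
\item[(K3)] $(s_as_a^*)(t_us_bs_b^*t_u^*)=E(aP\cap ubP)$.
\end{enumerate}
For a bijective action (K1) and (K2) are the relations of \cite{BRRW}. An infinite sum in (K2) is understood strongly.

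\begin{thm}\label{thm:general}
Let $P=U\bowtie A$ be left cancellative, and let $(t,s)$ satisfy \textup{(K1)}.
\begin{enumerate}
\item[(a)] The representation $v$ is covariant if and only if $t$ is covariant and \textup{(K3)} holds.
\item[(b)] If \textup{(W)} holds and $t$ is covariant, then \textup{(K3)} is equivalent to \textup{(K2)} together with the case $u=1$ of \textup{(K3)}.
\end{enumerate}
\end{thm}

\begin{proof}
(a) By \eqref{eq:U}, covariance of $t$ says that $e_ue_w=E(uP\cap wP)$ for $u,w\in U$. So both conditions are instances of covariance of $v$.

Conversely, assume them. By (K3), each $e_a$ commutes with each $e_p$, so $e_aE(X)=E(aP\cap X)$ for every right ideal $X$ of $P$. If $X\subseteq uP$, it follows that
\[
e_{ua}E(X)=t_ue_aE(u^{-1}X)t_u^*=E(uaP\cap X),
\]
and on taking adjoints this also equals $E(X)e_{ua}$. Hence
\[
e_{ua}e_{wb}=e_{ua}e_ue_we_{wb}=e_{ua}E(uP\cap wP)e_{wb}=E(uaP\cap wP)e_{wb}=E(uaP\cap wbP).
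\]

(b) By (W) and covariance of $t$, the projections $e_{az}=s_ae_zs_a^*$ for $z\in Z(a,u)$ are mutually orthogonal. So (K3) and \eqref{eq:mixed} give $e_ae_u=\sum_ze_{az}$. Multiplying by $s_a^*$ on the left and $t_u$ on the right gives (K2). Conversely, (K2), (K1) and the case $u=1$ of (K3) give
\[
e_ae_{ub}=\sum_zs_at_zs_{a|_z}^*e_bt_u^*=\sum_zt_ue_{a|_z}e_bt_u^*=\sum_zE\big(u(a|_zP\cap bP)\big).
\]
The term indexed by $z$ lies under $e_{az}$. So the sum is a join, and it equals $E(aP\cap ubP)$ by \eqref{eq:mixed}.
\end{proof}

Lemmas~\ref{lem:cov} and~\ref{lem:align} now give the following.

\begin{cor}\label{cor:three}
If $P=U\bowtie A$ is finitely aligned, then $\TT(P)$ is the universal $C^*$-algebra generated by a covariant representation $t$ of $U$ and an isometric representation $s$ of $A$ satisfying \textup{(K1)} and \textup{(K3)}. If $P$ is right LCM, this algebra is $C^*(P)$, and \textup{(K3)} can be written as
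\begin{equation}\label{eq:three}
s_a^*t_us_b=\begin{cases}t_zs_cs_d^*t_y^*&\text{if }aP\cap ubP=rP\text{ and }r=a(zc)=ub(yd),\\0&\text{if }aP\cap ubP=\varnothing,\end{cases}
\end{equation}
where $z,y\in U$ and $c,d\in A$.
\end{cor}

We turn to the main result. Here neither $A$ nor $P$ need be finitely aligned, so covariance no longer accounts for all representations of $\TT(P)$.

\begin{thm}\label{thm:main}
Let $P=U\bowtie A$ be left cancellative, with $U$ finitely aligned and with finite fibres. Let $\cA$ be the universal $C^*$-algebra generated by a covariant representation $t$ of $U$ and a Toeplitz representation $s$ of $A$ satisfying \textup{(K1)} and \textup{(K2)}. There is an isomorphism $\TT(P)\to\cA$ with $v_{ua}\mapsto t_us_a$ if and only if \textup{(W)} holds and
\begin{enumerate}
\item[(R)] the restriction of $\lambda^P$ to $A$ is a Toeplitz representation of $A$.
\end{enumerate}
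Condition \textup{(C)} implies \textup{(R)}, and the two are equivalent when $A$ is finitely aligned.
\end{thm}

The proof needs two lemmas. The idea is to cut the Hilbert space into pieces on which a given polynomial in $t$ and $s$ reduces to polynomials in $s$ alone. For a finite set $K\subseteq U$ and $w\in U$ put
\[
N(K,w)=\{y\in U:\text{there is }k\in K\text{ with }wy\in kU\text{ and }w\notin kU\}.
\]
This is a right ideal of $U$ which does not contain $1$. For a representation $t$ on $H$, put
\[
H(K,w)=\{\xi\in H:t_y^*\xi=0\text{ for all }y\in N(K,w)\}.
\]
Enlarging $K$ makes $H(K,w)$ smaller.

\begin{lemma}\label{lem:span}
If $t$ is covariant and $K$ is finite, the spaces $t_wH(K,w)$ for $w\in U$ span a dense subspace of $H$.
\end{lemma}

\begin{proof}
The projections $q=\prod_{k\in L}e_k\prod_{k\in K\setminus L}(1-e_k)$ for $L\subseteq K$ sum to $1$. Such a $q$ commutes with every $e_w$ and lies under $E(\bigcap_{k\in L}kU)$. So $qH$ is the closed span of the vectors $t_w\xi\in qH$ with $w\in\bigcap_{k\in L}kU$. Consider such a vector. If $k\in K$ and $w\notin kU$, then $k\notin L$, so $t_k^*t_w\xi=0$. Hence $t_y^*\xi=t_{wy}^*t_w\xi=0$ whenever $wy\in kU$. Thus $\xi\in H(K,w)$.
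\end{proof}

\begin{lemma}\label{lem:reduce}
Suppose that $U$ is finitely aligned, the fibres are finite, and \textup{(W)} holds. For every monomial $m$ in $t$, $s$ and their adjoints there is a finite set $K\subseteq U$ with the following property. For each $w\in U$ there are finitely many $u_j\in U$ and monomials $n_j$ in $s$ and $s^*$ such that
\[
m(t,s)\,t_w\xi=\sum_jt_{u_j}n_j(s)\xi\qquad\text{for all }\xi\in H(K,w)
\]
whenever $t$ is covariant and $(t,s)$ satisfies \textup{(K1)} and \textup{(K2)}. The $u_j$ and $n_j$ do not depend on $(t,s)$.
\end{lemma}

\begin{proof}
For the empty monomial take $K=\varnothing$. Suppose that $K$ works for $m$. For each letter $g$ we find a set $K'$ that works for $mg$. Throughout, $\xi\in H(K',w)$.

Let $g=t_x$. Let $K'$ contain a finite generating set of each right ideal $x^{-1}kU$ with $k\in K$. Suppose that $xwy\in kU$ and $xw\notin kU$. Then one of the generators $k'$ of $x^{-1}kU$ has $wy\in k'U$, and $w\notin k'U$. So $N(K,xw)\subseteq N(K',w)$, and the hypothesis on $m$ applies to $mt_{xw}\xi$.

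Let $g=t_x^*$, and put $K'=\{x\}\cup xK$. If $w\notin xU$, then $t_w^*e_xt_w=E(w^{-1}xU)$ annihilates $\xi$, so $t_x^*t_w\xi=0$. If $w=xw'$, then $t_x^*t_w\xi=t_{w'}\xi$ and $N(K,w')\subseteq N(K',w)$.

Let $g=s_a$, and put $K'=\bigcup_{k\in K}Z(a,k)$. Since $s_at_w=t_{a\cdot w}s_{a|_w}$, it suffices to show that $s_{a|_w}\xi\in H(K,a\cdot w)$. Suppose that $k\in K$, $(a\cdot w)y\in kU$ and $a\cdot w\notin kU$. By (K2),
\[
t_y^*s_{a|_w}\xi=\sum_{z\in Z(a|_w,y)}s_{a|_{wz}}t_z^*\xi.
\]
Each $z$ in the sum has $a\cdot(wz)=(a\cdot w)y\in kU$. So (W) gives $k'\in Z(a,k)$ with $wz\in k'U$. Also $w\notin k'U$, since $a\cdot w\notin kU$. Hence $z\in N(K',w)$, and the sum vanishes.

Let $g=s_a^*$, and put $K'=a\cdot K$. By (K2) it suffices to show that $s_{a|_z}^*\xi\in H(K,z)$ for $z\in Z(a,w)$. Suppose that $k\in K$, $zy\in kU$ and $z\notin kU$, and put $y'=a|_z\cdot y$. By (K1),
\[
t_y^*s_{a|_z}^*\xi=s_{a|_{zy}}^*t_{y'}^*\xi.
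\]
We have $wy'=a\cdot(zy)\in(a\cdot k)U$. If $w=a\cdot z$ belonged to $(a\cdot k)U$, then (W) would give $k'\in Z(a,a\cdot k)$ with $z\in k'U$. Then $zy\in kU\cap k'U$, and disjointness in (W) would force $k'=k$, contrary to $z\notin kU$. Hence $y'\in N(K',w)$ and $t_{y'}^*\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition (C) says precisely that $\lambda^P|_A$ is a covariant representation of $A$. So the last assertion follows from Lemma~\ref{lem:cov}.

The operator $\lambda_a^*\lambda_u$ comes from the partial injection of $P$ sending $p$ to $q$ when $up=aq$. Its range is $\{yc:y\in U,\ c\in A,\ a\cdot y\in uU\}$. For $z\in Z(a,u)$, the operator $\lambda_z\lambda_{a|_z}^*$ comes from the part of this injection with range $zP$. So the regular pair satisfies (K2) if and only if (W) holds. It always satisfies (K1), and $\lambda^P|_U$ is always covariant. Thus (W) and (R) together say that the regular pair satisfies the relations defining $\cA$. This is necessary for the isomorphism, because $\lambda^P$ is a representation of $\TT(P)$.

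Now assume (W) and (R). The relations defining $\cA$ are polynomial identities which hold in $\TT_0(P)$. So there is a homomorphism $\cA\to\TT(P)$ with $t_us_a\mapsto v_{ua}$. To invert it, represent $\cA$ faithfully and unitally on $H$, and let $f$ be a $*$-polynomial that vanishes on the regular pair. We must show that $f(t,s)=0$.

Choose $K$ so that Lemma~\ref{lem:reduce} applies to every monomial of $f$, and fix $w\in U$. Collecting terms gives $*$-polynomials $f_u$ in $s$, almost all zero, with
\begin{equation}\label{eq:collect}
f(t,s)\,t_w\xi=\sum_{u\in U}t_uf_u(s)\xi\qquad\text{for }\xi\in H(K,w).
\end{equation}
The same formula holds for the regular pair. There we may take $\xi=\delta_b$ for any $b\in A$, since $\lambda_y^*\delta_b\neq0$ implies $1\in yU$, while $N(K,w)$ is a proper right ideal. Because $Z(a,1)=\{1\}$, the subspace $\ell^2(A)$ reduces $\lambda^P|_A$, which acts on it as $\lambda^A$. Hence
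\[
0=\sum_u\lambda^P_u\,f_u(\lambda^A)\delta_b\qquad\text{for all }b\in A.
\]
The terms lie in the orthogonal subspaces $\ell^2(uA)$, so $f_u(\lambda^A)=0$ for every $u$. Since $s$ is a Toeplitz representation, $f_u(s)=0$. By \eqref{eq:collect} and Lemma~\ref{lem:span}, $f(t,s)=0$.
\end{proof}

\begin{cor}\label{cor:bijective}
Suppose that $U$ and $A$ are right LCM and that each $a\in A$ acts bijectively. Then $\TT(U\bowtie A)$ is universal for pairs of covariant representations satisfying \textup{(K1)} and \textup{(K2)} if and only if \eqref{eq:phi} holds. In that case $U\bowtie A$ is right LCM, and the algebra is $C^*(U\bowtie A)$.
\end{cor}

\begin{proof}
Combine Theorem~\ref{thm:main} with Lemmas~\ref{lem:cov}, \ref{lem:WC} and~\ref{lem:align}.
\end{proof}

\begin{remark}\label{rem:special}
If the principal right ideals of $A$ form a chain, then (C) holds and every isometric representation of $A$ is covariant. So Corollary~\ref{cor:bijective} contains \cite[Theorem~4.3]{BRRW}. If $A$ is a group, then the action is bijective and (K2) follows from (K1), so Theorem~\ref{thm:main} contains the Toeplitz presentation of \cite{BKQS} for semigroups. If $U$ is a group and $a|_u=a$, then \eqref{eq:three} gives the presentation in \cite[Theorem~4.4]{BLS}.
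\end{remark}

\section{The role of finite alignment}\label{sec:limits}

The \emph{syllables} of a monomial are its maximal subwords involving only $t$ and $t^*$, or only $s$ and $s^*$. A \emph{relation} is a linear dependence among monomials, and its \emph{length} is the largest number of syllables that one of them has. A relation is \emph{valid} if the regular pair satisfies it. Thus every relation internal to one factor has length at most one, (K1) and (K2) have length at most two, and \eqref{eq:three} has length three.

Every relation that holds in $\TT(P)$ or in $C^*(P)$ is valid. So to rule out a presentation of length at most $N$ for one of these algebras, it is enough to find a pair that satisfies all valid relations of length at most $N$ and violates some relation of the algebra.

\begin{thm}\label{thm:converse}
For a left-cancellative semigroup $U$ the following are equivalent.
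\begin{enumerate}
\item[(1)] $U$ is finitely aligned.
\item[(2)] For every product $U\bowtie A$ with $A$ a group, $\TT(U\bowtie A)$ is universal for a Toeplitz representation of $U$ and a unitary representation of $A$ satisfying \textup{(K1)}.
\end{enumerate}
If $U$ is cancellative, these are also equivalent to the following.
\begin{enumerate}
\item[(3)] For every product $U\bowtie A$ with $A$ a group, $\TT(U\bowtie A)$ has a presentation of bounded length.
\end{enumerate}
\end{thm}

Our counterexamples come from actions that look locally like the regular one. If $P$ acts by injections on a set $\Omega$, we obtain an isometric representation on $\ell^2(\Omega)$, and each monomial acts on $\Omega$ as a partial injection.

\begin{lemma}\label{lem:transfer}
Let $\mathcal M$ be a set of monomials. Suppose that for each $\zeta\in\Omega$ and each finite $\mathcal F\subseteq\mathcal M$ there is $p\in P$ such that, for $m,m'\in\mathcal F$, the value $m(\zeta)$ is defined if and only if $m(p)$ is, and $m(\zeta)=m'(\zeta)$ if and only if $m(p)=m'(p)$. Then every linear relation among elements of $\mathcal M$ that holds on $\ell^2(P)$ holds on $\ell^2(\Omega)$.
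\end{lemma}

\begin{proof}
A combination $\sum_{m\in\mathcal F}c_mm$ annihilates $\delta_\zeta$ exactly when the coefficients sum to zero over each set of monomials with a common value at $\zeta$. This is also the condition for it to annihilate $\delta_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Theorem~\ref{thm:main} and Remark~\ref{rem:special} show that (1) implies (2), and (2) clearly implies (3). Suppose that (1) fails. Choose $u_1,u_2\in U$ such that $X=u_1^{-1}u_2U$ is not finitely generated, and let $h$ be the monomial $t_{u_2}^*t_{u_1}$.

The sets $X\setminus xU$ for $x\in X$ have the finite intersection property, so they belong to an ultrafilter $\omega$ on $X$. Let $Y$ be the ultrapower $U^X/\omega$. It is a left-cancellative semigroup containing $U$, and it is cancellative if $U$ is. We write $k(x)$ for the coordinates of a representative of $k\in Y$. Multiplication and division by elements of $U$ are computed coordinatewise for $\omega$-almost all $x$. By Lemma~\ref{lem:transfer}, left multiplication therefore gives a Toeplitz representation $t$ of $U$ on $\ell^2(Y)$. The class $\kappa$ of the inclusion $X\to U$ satisfies
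\begin{equation}\label{eq:kappa}
u_1\kappa=u_2\kappa'\text{ for some }\kappa'\in Y,\qquad\text{but}\qquad\kappa\notin XY.
\end{equation}

We first show that (2) fails. Let $A$ be the elementary abelian $2$-group with basis $\{a(w):w\in U\setminus X\}$, and put $a(w)=1$ for $w\in X$. Since $X$ is a right ideal, $\phi_y(a(w))=a(wy)$ defines a right action of $U$ on $A$. In $U\ltimes_\phi A$ we have $a(1)x=x$ for $x\in X$, so the relation $s_{a(1)}h^*=h^*$ is valid. On $\ell^2(Y)$ define
\[
s_{a(w)}\delta_k=\begin{cases}\delta_k&\text{if }wk\in XY,\\-\delta_k&\text{otherwise.}\end{cases}
\]
This gives a unitary representation of $A$, and $(t,s)$ satisfies (K1). But $h^*\delta_{\kappa'}=\delta_\kappa$ and $s_{a(1)}\delta_\kappa=-\delta_\kappa$. So (2) fails.

Now suppose that $U$ is cancellative. For $L=U$ or $L=Y$, let $W(L)$ be the group generated by involutions $a_n(k)$ and $b_n(k)$, for $n\ge2$ and $k\in L$, subject to
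\[
\big(a_n(k)\,b_n(k')\big)^n=1\qquad\text{whenever }u_1k=u_2k'.
\]
Each generator occurs in at most one of these relations. So $W(L)$ is a free product of finite dihedral groups and groups of order two. Put $A=W(U)$. For $k\in L$ there is a homomorphism $\phi_k:A\to W(L)$ with $a_n(w)\mapsto a_n(wk)$ and $b_n(w)\mapsto b_n(wk)$. Let $P=U\ltimes_\phi A$.

Fix $N\ge1$ and $n>N$, and put $\alpha=a_n(\kappa)$ and $\beta=b_n(\kappa')$. Then $W(Y)=D_n*W'$, where $D_n=\langle\alpha,\beta\rangle$ has order $2n$ and $W'$ is generated by the other generators. Omitting the relation $(\alpha\beta)^n=1$ gives a group $\widetilde W=D_\infty*W'$.

There are no $k\in Y$ and $w,w'\in U$ with $wk=\kappa$ and $w'k=\kappa'$. Indeed, right cancellation would give $u_1w=u_2w'$, so that $w\in X$, contrary to \eqref{eq:kappa}. It follows that the formulas for $\phi_k$ also define a homomorphism $\tilde\phi_k:A\to\widetilde W$, and that its image lies in $\langle\alpha\rangle*W'$ or in $\langle\beta\rangle*W'$. We let $P$ act on $\Omega=Y\times\widetilde W$ by
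\[
w(k,g)=(wk,g)\quad\text{and}\quad c(k,g)=(k,\tilde\phi_k(c)g)\qquad(w\in U,\ c\in A).
\]
The same formulas, with $\phi$ in place of $\tilde\phi$, give the regular action on $P=U\times A$.

We claim that for $r\le2N$, $k_i\in Y$ and $c_i\in A$,
\begin{equation}\label{eq:claim}
\prod_{i=1}^r\tilde\phi_{k_i}(c_i)=1\text{ in }\widetilde W\quad\Longleftrightarrow\quad\prod_{i=1}^r\phi_{k_i(x)}(c_i)=1\text{ in }A\text{ for almost all }x.
\end{equation}
In the reduced form of a single factor in $D_\infty*W'$, every letter from $D_\infty$ is $\alpha$ or $\beta$. Multiplying two reduced words cancels some letters and then merges at most one pair. By induction, every letter from $D_\infty$ in the reduced form of the product has word length at most $r<2n$ in $\alpha$ and $\beta$. Such a letter remains nontrivial in $D_n$. So the product is trivial in $\widetilde W$ if and only if its image in $W(Y)$ is trivial. Next, whether a word in the generators of $W(L)$ is trivial depends only on which of its letters coincide and which pairs are joined by a relation. For finitely many letters these data are the same in $Y$ as in almost every coordinate. This proves \eqref{eq:claim}.

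Consider a monomial with at most $N$ syllables. It is defined at $(k,g)$ exactly when the monomial obtained by deleting its $s$-letters is defined at $k$. Its value then has the form
\[
\big(k_0,\ \tilde\phi_{k_r}(c_r)\cdots\tilde\phi_{k_1}(c_1)g\big),\qquad r\le N,
\]
where the $c_i$ come from the $s$-syllables and each $k_i$ is the value at $k$ of a monomial in $t$. Comparing two such values involves a product of at most $2N$ factors. By \eqref{eq:claim}, the hypothesis of Lemma~\ref{lem:transfer} for finitely many such monomials holds with $p=(k(x),1)$, for almost every $x$. So all valid relations of length at most $N$ hold on $\ell^2(\Omega)$.

Finally, let $m=s_{a_n(1)}h^*s_{b_n(1)}h$. On $P$ this is defined at $(w,g)$ when $u_1w=u_2w'$ for some $w'$, and its value is $(w,a_n(w)b_n(w')g)$. So $m^{n+1}=m$ in $\TT(P)$. On $\Omega$ the points $m^j(\kappa,1)=(\kappa,(\alpha\beta)^j)$ are all distinct. Hence $\TT(P)$ has no presentation of length at most $N$. Since $N$ was arbitrary, (3) fails.
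\end{proof}

The next result shows that the finiteness of the fibres in Theorem~\ref{thm:main} is also needed, and that the hypothesis on $P$ in Corollary~\ref{cor:three} cannot be moved to the factors. Infinite families of two-letter relations are a standard source of examples that are not finitely aligned; compare \cite{NS,Sp}.

\begin{prop}\label{prop:free}
There is a cancellative product $P=U\bowtie A$ of two free semigroups, satisfying \textup{(W)} and \textup{(C)}, such that neither $C^*(P)$ nor $\TT(P)$ has a presentation of bounded length.
\end{prop}

\begin{proof}
Let $I$ be a disjoint union of \emph{chains}, each a copy of an interval in $\Z$. For every $n\geq1$ we take infinitely many chains with $n$ elements, and give them the \emph{colour} $n$. Let $P$ have generators $a_n,b_n,c_n,d_n$ for $n\ge1$ and $x_i,y_i$ for $i\in I$, with relations
\[
b_nx_i=a_ny_i\qquad\text{and}\qquad d_nx_{i+1}=c_ny_i.
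\]
Here $i$ has colour $n$, and the second relation is imposed when $i$ has a successor $i+1$ in its chain.

Each side of a relation is one of $a_n,b_n,c_n,d_n$ followed by some $x_i$ or $y_i$. Two subwords of this shape cannot overlap, and no word occurs in two relations. So two words are equal in $P$ exactly when one is obtained from the other by applying relations at disjoint positions. The two sides of a relation differ in both letters, so $P$ is cancellative. Each element has a unique \emph{normal} word, containing no left-hand side.

Call $a_n,c_n,x_i$ the $U$-letters and $b_n,d_n,y_i$ the $A$-letters. Let $A$ consist of the words in $A$-letters. Let $U$ consist of $1$ and the normal words ending in a $U$-letter. Since left-hand sides begin with an $A$-letter and end with a $U$-letter, we have $P=U\bowtie A$, the semigroup $A$ is free, and $U$ is free on its elements containing exactly one $U$-letter. The relations preserve the number of $U$-letters, so (W) holds by Lemma~\ref{lem:WC}. Distinct $A$-letters have no common right multiple, so (C) holds.

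Fix $N$ and put $n=4N+7$. Let $P'\supseteq P$ be defined in the same way after adding one more chain, a copy of $\Z$, of colour $n$. Let $\Omega\subseteq P'$ consist of the elements $p\ell$ with $p\in P$ and $\ell$ one of the new letters. This set is closed under multiplication and division on the left by elements of $P$. On both $\ell^2(P)$ and $\ell^2(\Omega)$, the free generators of $U$ have mutually orthogonal ranges, and so do those of $A$. Hence a monomial with at most $N$ syllables reduces, in both representations at once, to $0$ or to a product of at most $2N$ factors $v_p$ or $v_p^*$.

For $\zeta\in\Omega$, let $\iota(\zeta)\in\Z$ be the least index of the last letter of a word representing $\zeta$. All these indices lie in $\{\iota(\zeta),\iota(\zeta)+1\}$. Every last letter of $\zeta$ is a last letter of $p\zeta$, so $|\iota(p\zeta)-\iota(\zeta)|\le1$. Therefore a product of $2N$ factors, applied to $\zeta$, only visits elements whose last letters have index within $2N+1$ of $\iota(\zeta)$.

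Given $\zeta$ and finitely many such products, choose a chain $C\subseteq I$ of colour $n$ that occurs neither in them nor in $\zeta$. Identify $C$ with the interval of $n$ integers centred at $\iota(\zeta)$. Away from the ends of this interval, replacing a new index by the corresponding index in $C$ preserves the relations in which the last letter takes part. So for every element visited, the replacement is a bijection from its representing words onto those of an element of $P$. It is therefore injective on these elements, and it respects multiplication by, and divisibility by, the elements of $P$ that occur in the products. By Lemma~\ref{lem:transfer}, all valid relations of length at most $N$ hold on $\ell^2(\Omega)$.

The monomial $v_{d_n}^*v_{c_n}v_{a_n}^*v_{b_n}$ sends $x_iq$ to $x_{i+1}q$ when $i$ has colour $n$ and has a successor, and is undefined elsewhere. Its $n$th power $m$ is thus nowhere defined on $P$. Li's relations give $v_pe_Xv_p^*=e_{pX}$ and $v_p^*e_Xv_p=e_{p^{-1}X}$, so $m^*m=e_\varnothing=0$ in $C^*(P)$, and hence also in $\TT(P)$. But on $\Omega$ the monomial $m$ sends $x_0$ to $x_n$.
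\end{proof}

\begin{remark}
In both constructions, the range projection of a monomial with at most $N$ syllables takes the same value at $\delta_\zeta$ as at $\delta_p$, once its adjoint is included in $\mathcal F$. So every valid polynomial identity among these projections holds on $\ell^2(\Omega)$ too. Allowing finite joins, as in (K3), therefore does not help.
\end{remark}

\section{The boundary quotient}\label{sec:boundary}

Let $P$ be finitely aligned. A finite set $G\subseteq P$ is a \emph{foundation set} if $GP$ meets every principal right ideal. The \emph{boundary quotient} $\QQ(P)$ is the quotient of $\TT(P)$ by the relations $\prod_{p\in G}(1-e_p)=0$, that is $E(G)=1$, for all foundation sets $G$. This is the algebra of \cite[Definition~5.1]{BRRW} when $P$ is right LCM, and it is the Cuntz-Krieger algebra of \cite{Sp,BKQS} in general.

The algebra $\QQ(P)$ is nonzero. Indeed, consider the $x\in\TT_0(P)$ such that every principal right ideal contains some $r$ with $x\lambda_r=0$. They form a two-sided ideal containing the products above, and each of them has $\|1-x\|\ge1$.

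Suppose that (W) holds. Then the fibres are finite by \eqref{eq:mixed}. For $B\subseteq A$ and $u\in U$ put $B_u=\{a|_z:a\in B,\ z\in Z(a,u)\}$, so that $u^{-1}BP=B_uP$.

\begin{thm}\label{thm:boundary}
Let $P=U\bowtie A$ be finitely aligned and satisfy \textup{(W)}.
\begin{enumerate}
\item[(a)] The algebra $\QQ(P)$ is the quotient of $\TT(P)$ by the relations
\[
\prod_{u\in F}(1-t_ut_u^*)\prod_{a\in B}(1-s_as_a^*)=0,
\]
where $F\subseteq U$, $B\subseteq A$ and $F\cup B$ is a foundation set of $P$.
\item[(b)] Suppose also that \textup{(C)} holds and that each $a\in A$ acts surjectively. Consider the relations
\begin{enumerate}
\item[(Q1)] $\prod_{a\in B}(1-s_as_a^*)=0$ for all foundation sets $B$ of $A$; and
\item[(Q2)] $\prod_{u\in F}(1-t_ut_u^*)=0$ for all foundation sets $F$ of $U$.
\end{enumerate}
Then $\QQ(P)$ is the quotient of $\TT(P)$ by these relations if and only if $B_u$ is a foundation set of $A$ whenever $B$ is one and $u\in U$.
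\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $v$ be a covariant representation on $H$ satisfying the stated relations. Let $G=\{u_1a_1,\dots,u_na_n\}$ be a foundation set, and put $K=\{u_1,\dots,u_n\}$. By Lemma~\ref{lem:span} it suffices to show that $t_w\xi\in E(G)H$ for $w\in U$ and $\xi\in H(K,w)$.

The right ideal $N(K,w)$ has a finite generating set $F$, since $U$ is finitely aligned. If $w\notin u_iU$, then $w^{-1}u_ia_iP\subseteq FP$. If $w=u_iw_i$, then $w^{-1}u_ia_iP=\{a_i\}_{w_i}P$. Let $B$ be the union of these sets $\{a_i\}_{w_i}$. Then
\[
BP\subseteq w^{-1}GP\subseteq(F\cup B)P.
\]
The middle ideal meets every principal right ideal. So $F\cup B$ is a foundation set, and $(1-E(B))(1-E(F))=0$. Since $E(F)\xi=0$, we get $\xi\in E(B)H$. Hence $t_w\xi\in E(wB)H\subseteq E(G)H$.

(b) We make three observations. First, a foundation set $F$ of $U$ is one of $P$. Given $ua\in P$, choose $u'$ with $uu'\in FU$ and $z$ with $a\cdot z=u'$; then $uaz\in FP$.

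Second, a finite set $B\subseteq A$ is a foundation set of $P$ if and only if every $B_u$ is one of $A$. Indeed, $ubP$ meets $BP$ exactly when $bP$ meets $B_uP$, and by (C) this happens exactly when $bA$ meets $B_uA$.

Third, if $F\cup B$ is a foundation set of $P$, then $F$ is one of $U$ or $B$ is one of $A$. Otherwise choose $u\in U$ and $b\in A$ with $uP\cap FP=\varnothing$ and $bP\cap BP=\varnothing$, using \eqref{eq:U} and (C). For $z\in Z(b,u)$, the element $bz=u\,b|_z$ generates a right ideal missing $(F\cup B)P$.

If the condition in (b) holds, the first two observations show that (Q1) and (Q2) hold in $\QQ(P)$. The third shows that they imply the relations in (a). Conversely, suppose that (Q1) holds in $\QQ(P)$, and let $B$ be a foundation set of $A$. If $pP\cap BP=\varnothing$, then $v_p=E(B)v_p=0$, which is impossible since $\QQ(P)\neq0$. So $B$ is a foundation set of $P$, and the second observation finishes the proof.
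\end{proof}

\begin{remark}\label{rem:directed}
Suppose that any two elements of $A$ have a common right multiple. Then every nonempty finite subset of $A$ is a foundation set, so the condition in (b) is automatic, and (Q1) says that each $s_a$ is unitary. In particular we recover \cite[Theorem~5.2]{BRRW}.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{The semigroup $\N^d\rtimes\N^\times$}
Let $(m,x)(n,y)=(m+xn,xy)$. Division with remainder gives $P=U\bowtie A$, where
\[
U=\{(r,x):0\le r_i<x\text{ for all }i\}\qquad\text{and}\qquad A=\N^d\times\{1\}.
\]
The action is addition modulo $x$, so it is bijective. The ideal $(r,x)U$ consists of the $(r',x')\in U$ with $x$ dividing $x'$ and $r'\equiv r\pmod x$. Hence $U$ is right LCM by the Chinese remainder theorem. Since $(m,1)P=\{(n,x):n\ge m\}$, condition (C) holds. So Corollary~\ref{cor:bijective} and Remark~\ref{rem:directed} give presentations of $C^*(P)$ and $\QQ(P)$. For $d\ge2$ the principal right ideals of $A$ do not form a chain.

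\subsection{Actions by automorphisms}
Let any left-cancellative semigroup $A$ act by automorphisms on a finitely aligned $U$, and put $a|_u=a$. Then $aP=UaA$, so (W) and (C) hold. By Theorem~\ref{thm:main}, $\TT(U\rtimes A)$ is universal for a covariant representation $t$ and a Toeplitz representation $s$ with $s_at_u=t_{a\cdot u}s_a$ and $s_a^*t_{a\cdot u}=t_us_a^*$. In particular $\TT(U\times A)\cong\TT(U)\otimes_{\max}\TT(A)$.

\subsection{Two extensions of a free semigroup}
Let $A=\F_2^+=\langle a,b\rangle$ and $U=\langle u\rangle\cong\N$. An endomorphism $\phi$ of $A$ gives a product $P=U\ltimes_\phi A$, which satisfies (W).

First take $\phi(a)=\phi(b)=a$. If neither of the words $c,d\in A$ is a prefix of the other, then $cP\cap dP=ua^{\max\{|c|,|d|\}}P$. So $P$ is right LCM by Lemma~\ref{lem:align}, but (C) fails. The algebra $\cA$ of Theorem~\ref{thm:main} is zero, because there $t_u=s_a^*s_at_u=s_a^*s_bt_u=0$. Corollary~\ref{cor:three} still applies, and it replaces the relation $s_a^*s_b=0$ by $s_a^*s_b=t_ut_u^*$.

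Next take $\phi(a)=aa$ and $\phi(b)=ab$. These words form a prefix code, so \eqref{eq:phi} holds and Corollary~\ref{cor:bijective} applies. But $\phi(c)$ begins with $a$ for every $c\ne1$. So a subset of $A$ is a foundation set of $P$ only if it contains $1$, and (Q1) fails in $\QQ(P)$. By Theorem~\ref{thm:boundary}(a), $\QQ(P)$ is obtained from $C^*(P)$ just by making $t_u$ unitary.

\subsection{Length three is optimal for right LCM products}
Let $P=\Z\rtimes\N$ with $(m,i)(n,j)=(m+2^in,i+j)$, and take $U=\Z$ and $A=\N$. Principal right ideals are nested or disjoint, so $P$ is right LCM. Write $t=v_{(1,0)}$ and $s=v_{(0,1)}$. Then $s^*ts=0$ in $C^*(P)$.

Every monomial with at most two syllables is nonzero in the regular representation, and so equals some $\lambda_p\lambda_q^*$. Distinct operators of this form are linearly independent. To see this, choose a term of a vanishing combination with $qP$ maximal and evaluate at $\delta_q$; the terms that survive have domain $qP$, and are determined by their values at $q$. Hence the coefficients of any valid relation of length at most two sum to zero, and the scalar pair $t=s=1$ satisfies all such relations. It does not satisfy $s^*ts=0$. So the length of the presentation \eqref{eq:three} cannot be lowered in general.

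This example also shows that (W) is needed in Theorem~\ref{thm:boundary}(a). Every foundation set inside $U\cup A$ contains an invertible element, and so imposes nothing. But $\{(0,1),(1,1)\}$ is a foundation set whose relation fails in $C^*(P)$.

\end{document}
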